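\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\List}{\mathrm{List}}

\title{List Decoding Junta-Sums Over Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of low-degree functions on a grid that can lie near one received word. The functions are junta-sums, that is, sums of functions of at most $d$ variables each, from a grid with sides of size at most $s$ to an arbitrary abelian group. On the Boolean cube they are the polynomials of degree at most $d$. Distinct junta-sums differ on at least an $s^{-d}$ fraction of the grid. We show that every ball of radius $(1-\eps)s^{-d}$ contains at most $\eps^{-(d+1)}$ of them. This settles a question left open by Amireddy, Behera, Paraashar, Srinivasan and Sudan (SODA 2025), whose bound for the cube is exponential in a power of $1/\eps$. For $s\ge3$ we improve the bound to $O_d(1/\eps)$, which is optimal over large groups.

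Both bounds follow from Parseval-type inequalities that we prove by removing one variable at a time. We then combine them with the variable-identification test of Amireddy, Srinivasan and Sudan. This gives an algorithm that estimates the distance to junta-degree $d$, all the way up to the minimum distance, with a number of queries that is polynomial in the accuracy parameter $1/\eps$ and independent of the dimension and the group.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about list decoding over grids. Let $\cS_1,\dots,\cS_n$ be sets of size at most $s$ and let $\cG$ be an abelian group. A function $P:\cS_1\times\dots\times\cS_n\to\cG$ has \emph{junta-degree} at most $d$ if it is a sum of functions that each depend on at most $d$ variables. These functions form a code $\J_d$ of relative distance at least $s^{-d}$. Given an arbitrary function $f$ on the grid and $\eps\in(0,1]$, we ask for the size of
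\[
\List_d(f,\eps)=\{P\in\J_d:\ \delta(f,P)\le(1-\eps)s^{-d}\},
\]
where $\delta$ is relative Hamming distance. We want a bound that does not involve $n$ or $\cG$ and grows as slowly as possible when $\eps\to0$. The radius cannot be increased: on $\Z_s^n$, the number of codewords at distance exactly $s^{-d}$ from the zero function grows with both $n$ and $|\cG|$ when $d\ge1$.

\paragraph{List decoding of polynomials:}
When $s=2$ and $\cG=\Z_2$, the code $\J_d$ is the binary Reed--Muller code. For $d=1$, Parseval's identity bounds the list size by $\eps^{-2}$, and Goldreich and Levin~\cite{GL} showed how to find the list. Gopalan, Klivans and Zuckerman~\cite{GKZ} proved the bound $O((2^d/\eps)^{8d})$ for every $d$, and Kaufman, Lovett and Porat~\cite{KLP} treated larger radii. Bounds independent of $n$ for Reed--Muller codes over other fixed finite fields were obtained through higher-order Fourier analysis~\cite{BL,BB}. All of these works use the linear structure of the domain. That structure is of no help for, say, real polynomials on $\{0,1\}^n$, since restricting to a subspace modulo $2$ can raise the real degree.

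\paragraph{Junta-sums:}
Amireddy, Srinivasan and Sudan~\cite{ASS} used junta-degree as a replacement for algebraic degree on grids, extending work on direct sums~\cite{DG,BP}. Unlike algebraic degree, it never increases when a variable is replaced by an arbitrary function of another variable. This let them test it by removing variables one at a time. For real-valued functions it coincides with Fourier degree.

List decoding was taken up in three later papers. On the Boolean cube, Amireddy, Behera, Paraashar, Srinivasan and Sudan proved a $\mathrm{poly}(1/\eps)$ bound for $d=1$ and every $\cG$~\cite{ABPSS24}. For higher degree they proved the bound $\exp(O_d(1/\eps)^{O(d)})$~\cite[Theorem 1.3.3]{ABPSS25}. They left the true dependence on $\eps$ open, noting that their method might reach a quasi-polynomial bound but did not seem to give a polynomial one. For larger $s$, Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS} showed that the list size is bounded by some function of $s$, $d$ and $\eps$. These bounds are a main ingredient of the local list-correction algorithms in the same papers.

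\subsection{Our results}

Our first theorem gives a polynomial bound for every grid, degree and group. Write $t_+=\max\{t,0\}$.

\begin{theorem}\label{thm:main}
Let $s\ge2$, $d\ge0$ and $|\cS_i|\le s$ for all $i$. For every abelian group $\cG$ and every $f:\cS_1\times\dots\times\cS_n\to\cG$,
\[
\sum_{P\in\J_d}\bigl(1-s^d\,\delta(f,P)\bigr)_+^{\,d+1}\le1 .
\]
In particular, $|\List_d(f,\eps)|\le\eps^{-(d+1)}$.
\end{theorem}

For $s=2$, $d=1$ and $\cG=\Z_2$, the left side is the sum of the squared Fourier coefficients of $(-1)^f$, so equality holds. The case $s=2$ answers the question from~\cite{ABPSS25}.

\begin{corollary}
For every $f:\{0,1\}^n\to\cG$ and $0<\gamma\le2^{-d}$, at most $(2^d\gamma)^{-(d+1)}$ multilinear polynomials of degree at most $d$ with coefficients in $\cG$ are within distance $2^{-d}-\gamma$ of $f$.
\end{corollary}

On larger grids the lists are much shorter, and the exponent does not depend on the degree.

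\begin{theorem}\label{thm:large}
For every $d\ge0$ there is a constant $C_d$ such that, in the setting of Theorem~\ref{thm:main} with any $s\ge3$,
\[
\sum_{P\in\J_d}\bigl(1-s^d\,\delta(f,P)\bigr)_+\le C_d .
\]
In particular, $|\List_d(f,\eps)|\le C_d/\eps$.
\end{theorem}

Simple examples show that little can be improved.

\begin{proposition}\label{prop:lower}
Let $d\ge1$ and $\cG\neq\{0\}$. For suitable $n$ and $f:\Z_s^n\to\cG$, the size of $\List_d(f,\eps)$ is at least
\begin{enumerate}
\item $\min\{|\cG|,\lfloor1/(2\eps)\rfloor\}$, for every $s\ge2$;
\item $\eps^{-(d+1)}$, if $s=2$ and $\eps=1/2$;
\item $\eps^{-d}$, if $s=2$, $\eps=2^{-k}$ for an integer $k\ge1$, and $\cG$ has an element of order $2$;
\item $\Omega(\eps^{-2})$, if $s=2$.
\end{enumerate}
\end{proposition}

So for $s\ge3$ and infinite $\cG$, the worst-case list size is $\Theta_d(1/\eps)$. On the cube it is $\Theta(\eps^{-2})$ when $d=1$, and for every $d$ the exponent in the inequality of Theorem~\ref{thm:main} is the smallest possible.

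Our last result concerns tolerant testing~\cite{PRR}. For $f:\Z_s^n\to\cG$, let
\[
D(f)=\min\Bigl\{1,\ s^d\min_{P\in\J_d}\delta(f,P)\Bigr\}.
\]

\begin{theorem}\label{thm:test}
Let $s\ge2$ and $d\ge1$. For every $\eps\in(0,1/2]$ there is a non-adaptive randomized algorithm that makes $O_{s,d}(\eps^{-O(d^2)})$ queries to $f:\Z_s^n\to\cG$ and, with probability at least $2/3$, outputs a number within $\eps$ of $D(f)$.
\end{theorem}

Thus, for any $\delta_1<\delta_2\le s^{-d}$, one can tell $\delta_1$-close functions from $\delta_2$-far ones with $\mathrm{poly}(1/(\delta_2-\delta_1))$ queries. For binary Reed--Muller codes there are other routes to distance estimation, through~\cite{GKZ} or, with weaker bounds,~\cite{HL}. We know of no earlier polynomial bound for general groups.

\begin{remark}
We prove Theorems~\ref{thm:main} and~\ref{thm:large} for every product distribution whose marginals give each element probability at least $1/s$, where $s$ need not be an integer. This includes biased cubes. We do not determine the exact exponent as $\eps\to0$ when $s=2$ and $d\ge2$. Our constant $C_d$ is doubly exponential in $d$, and Theorem~\ref{thm:test} bounds queries rather than running time.
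\end{remark}

\subsection{Technical contributions}

Following~\cite{ASS}, we work with junta-degree, so that only the group structure of the range is used. We remove one variable at a time and compare the codewords near $f$ with those near its restrictions. A similar step appears in~\cite{ASS}, where it builds on~\cite{BKSSZ,BSS}. There it is applied at very small distances, where each restriction has at most one nearby codeword. We have to follow a whole list.

Fix the last variable. The resulting slices of a junta-sum all lie in one coset of $\J_{d-1}$, and such a coset has distance at least $s\cdot s^{-d}$. A codeword at distance less than $s^{-d}$ from $f$ must therefore use the best member of its coset on every slice except the worst one. On the worst slice, its choices form a list for degree $d-1$. So the list can branch when a variable is put back, but only if the errors are spread unevenly over the slices. Uneven errors create slack in Jensen's inequality, and for a suitable convex potential this slack pays for all the extra branches. The proof reduces to an inequality about two weighted points, and it needs no case analysis on the group. For $s\ge3$, branching forces the errors on the slices to differ by a constant factor. We can then afford a potential that vanishes only linearly at the minimum distance, which gives Theorem~\ref{thm:large}.

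Some ingredients have precedents. Unique decoding inside a coset of the next smaller code drives the algorithm of~\cite{GKZ}. Charging each branching of a list to a gain in the decoding radius appears in work on homomorphism codes and interleaved codes~\cite{DGKS,GGR}. Reducing an inequality on a product space to two points is classical; see, for example,~\cite{Bob}.

For Theorem~\ref{thm:test} we use the random identifications of~\cite{ASS}. The danger is that a restriction acquires a nearby codeword that does not come from a nearby codeword of $f$. If this happened for many restrictions, one would like to glue the local codewords together, as in~\cite{ASS}. Near the minimum distance, however, two local codewords need not agree on their overlap. We pass to a random intersection of many restrictions, where the list bound and the pigeonhole principle produce a large subfamily that does agree. Since the list bound is polynomial, so is the dimension of the final subgrid.

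\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:main} and~\ref{sec:large} prove Theorems~\ref{thm:main} and~\ref{thm:large}. Section~\ref{sec:test} describes and analyzes the tolerant test, and Section~\ref{sec:lower} gives the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Fix a real number $s\ge2$ and put $\lambda=1-1/s$. Each grid $\cS_1\times\dots\times\cS_n$ comes with a product distribution $\mu_1\times\dots\times\mu_n$ such that $\mu_i(b)\ge1/s$ for all $i$ and $b\in\cS_i$. The uniform distribution qualifies if all $|\cS_i|\le s$. Probabilities refer to this distribution, and we write
\[
\delta(f,g)=\Pr[f(x)\ne g(x)],\qquad \rho_d(f,g)=s^d\,\delta(f,g).
\]

\subsection{Junta-sums and their distance}

The set $\J_d$ is a group under addition, and $\J_0$ consists of the constants. For $b\in\cS_n$, the \emph{slice} $f^b$ is the function of $n-1$ variables obtained by setting $x_n=b$.

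\begin{claim}\label{clm:slices}
If $d\ge1$ and $P\in\J_d$, then $P^b\in\J_d$ and $P^b-P^{b'}\in\J_{d-1}$ for all $b,b'\in\cS_n$.
\end{claim}

\begin{proof}
A summand of $P$ that does not involve $x_n$ cancels in the difference. Each slice of any other summand depends on at most $d-1$ variables.
\end{proof}

The next claim is proved for the uniform distribution in~\cite{ASS}.

\begin{claim}\label{clm:distance}
Distinct $P,Q\in\J_d$ satisfy $\rho_d(P,Q)\ge1$.
\end{claim}

\begin{proof}
We may take $Q=0$. The claim is clear if $n=0$ or $d=0$, and we induct on $n$. If all slices of $P$ are equal, apply the hypothesis to that slice. Otherwise some $P^b-P^{b'}\in\J_{d-1}$ is non-zero with probability at least $s^{-(d-1)}$. At each point where it is non-zero, some value of $x_n$ makes $P$ non-zero, and this value has probability at least $1/s$.
\end{proof}

\subsection{Profiles and potentials}

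By Claim~\ref{clm:distance}, a codeword with $\rho_d(f,P)<1$ is determined by the set on which it agrees with $f$. Hence there are finitely many such codewords, even if $\cG$ is infinite.

\begin{definition}[{\bf Profile}]
A \emph{$d$-profile} is a non-empty sequence $q_1\le\dots\le q_m$ obtained as follows. Choose a grid, a distribution, a group and a function $f$, and list the number $\rho_d(f,P)$ for every $P\in\J_d$ with $\rho_d(f,P)<1$.
\end{definition}

Claim~\ref{clm:distance} and the triangle inequality show that every profile satisfies
\begin{equation}\label{eq:triangle}
1-q_j\le q_1\qquad\text{for all }j\ge2 .
\end{equation}
In a $0$-profile, the numbers $1-q_j$ are the probabilities of the values of $f$, so
\begin{equation}\label{eq:zero}
\sum_j(1-q_j)=1 .
\end{equation}

\begin{definition}[{\bf Potential}]
A \emph{potential} is a convex non-increasing function $\phi:[0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$. It is \emph{$d$-admissible} if $\sum_j\phi(q_j)\le\phi(0)$ for every $d$-profile.
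\end{definition}

\section{List decoding junta-sums}\label{sec:main}

The proof of Theorem~\ref{thm:main} has two parts. The first reduces admissibility to an inequality about profiles of lower degree. The second checks that inequality for a power function.

\begin{lemma}[{\bf Slicing lemma}]\label{lem:slice}
Let $d\ge1$ and let $\phi$ be a potential. Suppose that for every $(d-1)$-profile $q_1\le\dots\le q_m$ and every $y\in[0,sq_1]$,
\begin{equation}\label{eq:two}
\sum_{j=1}^m\phi(\lambda y+q_j)\le\lambda\,\phi(y)+\frac1s\,\phi(sq_1).
\end{equation}
Then $\phi$ is $d$-admissible.
\end{lemma}

If only the term $j=1$ on the left is non-zero, then \eqref{eq:two} is Jensen's inequality.

\begin{lemma}[{\bf Two-point lemma}]\label{lem:power}
Let $d\ge1$. If $(1-t)_+^d$ is $(d-1)$-admissible, then $\phi(t)=(1-t)_+^{d+1}$ satisfies the hypothesis of Lemma~\ref{lem:slice}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
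By \eqref{eq:zero}, $(1-t)_+$ is $0$-admissible. The two lemmas and induction show that $(1-t)_+^{d+1}$ is $d$-admissible for every $d$, which is the stated inequality. Each member of $\List_d(f,\eps)$ contributes at least $\eps^{d+1}$ to the sum.
\end{proof}

\subsection{Slicing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
We prove $\sum_{P\in\J_d}\phi(\rho_d(f,P))\le\phi(0)$ by induction on $n$. If $n=0$, one codeword equals $f$ and all others contribute zero.

Let $n\ge1$ and write $\pi_b=\mu_n(b)$. By Claim~\ref{clm:slices}, all slices of a codeword $P$ lie in one coset of $\J_{d-1}$ in $\J_d$, both codes now being on $n-1$ variables. Call this coset the \emph{class} of $P$. For a coset $\mathcal K$ and $b\in\cS_n$, put
\[
y_b=y_b(\mathcal K)=\min_{Q\in\mathcal K}\rho_d(f^b,Q),
\]
and let $Q_b\in\mathcal K$ attain the minimum. We will show that
\begin{equation}\label{eq:class}
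\sum_{P\text{ of class }\mathcal K}\phi(\rho_d(f,P))\le\sum_b\pi_b\,\phi(y_b(\mathcal K)).
\end{equation}
This suffices. Distinct cosets are disjoint, so the induction hypothesis for $f^b$ gives $\sum_{\mathcal K}\phi(y_b(\mathcal K))\le\phi(0)$ for each $b$. Summing \eqref{eq:class} over $\mathcal K$ then completes the step.

Fix $\mathcal K$ and choose $a\in\cS_n$ with $y_a$ largest. Let $P$ have class $\mathcal K$ and satisfy $\rho_d(f,P)<1$. If there is no such $P$, then \eqref{eq:class} is trivial. We claim that
\begin{equation}\label{eq:best}
P^b=Q_b\qquad\text{for all }b\ne a .
\end{equation}
Otherwise $P^b-Q_b$ is a non-zero member of $\J_{d-1}$ for some $b\ne a$, and so $\rho_d(P^b,Q_b)\ge s$. It follows that $\rho_d(f^b,P^b)\ge s-y_b\ge s-y_a$. Since also $\rho_d(f^a,P^a)\ge y_a$, we get
\[
\rho_d(f,P)\ge\frac1s\bigl(\rho_d(f^b,P^b)+\rho_d(f^a,P^a)\bigr)\ge1,
\]
a contradiction.

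By \eqref{eq:best}, $P$ is determined by $Q=P^a-Q_a\in\J_{d-1}$. Put
\[
q(Q)=\rho_{d-1}(f^a-Q_a,\,Q)=\frac1s\,\rho_d(f^a,P^a).
\]
The minimum of $q(\cdot)$ over $\J_{d-1}$ is $y_a/s$. Define $y$ by
\[
\lambda y=\sum_{b\ne a}\pi_by_b+\Bigl(\pi_a-\frac1s\Bigr)y_a .
\]
The coefficients on the right are non-negative and sum to $\lambda$. Thus $y$ is a convex combination of the $y_b$, and $y\le y_a$. Moreover
\[
\rho_d(f,P)=\sum_{b\ne a}\pi_by_b+\pi_a\,s\,q(Q)\ge\lambda y+q(Q).
\]
In particular $q(Q)<1$. Let $q_1\le\dots\le q_m$ be the $(d-1)$-profile of $f^a-Q_a$, so that $sq_1=y_a\geq y$. Monotonicity of $\phi$, then \eqref{eq:two}, and then Jensen's inequality give
\[
\sum_{P\text{ of class }\mathcal K}\phi(\rho_d(f,P))\le\sum_j\phi(\lambda y+q_j)\le\lambda\phi(y)+\frac1s\phi(y_a)\le\sum_b\pi_b\,\phi(y_b).\qedhere
\]
\end{proof}

\subsection{Two-point lemma}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
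Put $u=1-y$, $v=1-sq_1$ and $w_j=1-q_j$. Then $v\le u\le1$, $w_1=\lambda+v/s$, and by hypothesis $\sum_jw_j^d\le1$. We must prove
\begin{equation}\label{eq:goal}
\sum_j\bigl(w_j-\lambda(1-u)\bigr)_+^{d+1}\le\lambda u_+^{d+1}+\frac1s\,v_+^{d+1}.
\end{equation}
The largest base on the left is $w_1-\lambda(1-u)=\lambda u+v/s$. If $u\le0$, every term vanishes. If $m=1$, we are done by convexity. So assume $u>0$ and $m\ge2$. Then \eqref{eq:triangle} gives $q_1>0$, that is, $v<1$.

\paragraph{Case 1: $v\le0$.}
Here $w_j\le\lambda$ for all $j$, so $w_j-\lambda(1-u)\le uw_j$. The left side of \eqref{eq:goal} is therefore at most
\[
u^{d+1}\sum_jw_j^{d+1}\le\lambda u^{d+1}\sum_jw_j^d\le\lambda u^{d+1}.
\]

\paragraph{Case 2: $v>0$.}
Put $z=v/u\in[v,1]$. For $j\ge2$, \eqref{eq:triangle} says that $w_j\le(1-v)/s$. Hence $\lambda\ge1/s\ge w_j/(1-v)$, and
\[
w_j-\lambda(1-u)\le w_j\,\frac{u-v}{1-v}=u\,w_j\,\frac{1-z}{1-v}.
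\]
Let $g(t)=1-(\lambda+t/s)^d$, so that $\sum_{j\ge2}w_j^d\le g(v)$. Bounding one factor $w_j$ by $(1-v)/s$, we obtain
\[
\sum_{j\ge2}\bigl(w_j-\lambda(1-u)\bigr)_+^{d+1}\le u^{d+1}\,\frac{1-z}{s}\Bigl(\frac{1-z}{1-v}\Bigr)^d g(v)\le u^{d+1}\,\frac{1-z}{s}\,g(z).
\]
For the last step, $g$ is concave on $[0,1]$ with $g(1)=0$, so $g(z)\ge\frac{1-z}{1-v}\,g(v)$; also $0\le\frac{1-z}{1-v}\le1$ and $d\ge1$.

Now let $\alpha=(1-z)/s\le1/2$ and $W=1-\alpha=\lambda+z/s$. The term $j=1$ equals $(uW)^{d+1}$. After division by $u^{d+1}$, the left side of \eqref{eq:goal} is at most
\[
W^{d+1}+\alpha(1-W^d)=\alpha+(1-2\alpha)W^d\le\alpha+(1-2\alpha)V,\qquad\text{where }V=\lambda+z^d/s .
\]
The inequality $W^d\le V$ used here is convexity. The right side of \eqref{eq:goal}, divided by $u^{d+1}$, equals $\lambda+z^{d+1}/s=V-\alpha z^d$. Finally,
\[
(V-\alpha z^d)-\bigl(\alpha+(1-2\alpha)V\bigr)=\alpha(2V-1-z^d)=\alpha\Bigl(1-\frac2s\Bigr)(1-z^d)\ge0 .\qedhere
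\]
\end{proof}

\section{Larger grids}\label{sec:large}

In this section $s\ge3$. We prove a stronger form of Theorem~\ref{thm:large}, in which the rest of the list has small total weight when $f$ is very close to a codeword.

\begin{theorem}\label{thm:sqrt}
For every $d\ge0$ there is $A_d\ge1$, independent of $s\ge3$, such that every $d$-profile satisfies
\[
\sum_{j\ge2}(1-q_j)\le A_d\sqrt{q_1}.
\]
\end{theorem}

Theorem~\ref{thm:large} follows with $C_d=A_d+1$. The induction step is supplied by the following lemma.

\begin{lemma}[{\bf Two-point lemma for $s\ge3$}]\label{lem:exp}
Let $d\ge1$, and suppose that Theorem~\ref{thm:sqrt} holds for $d-1$ with constant $A$. Choose $K\ge1$ such that
\begin{equation}\label{eq:K}
e^{K/4}\ge50A\qquad\text{and}\qquad e^{K/100}-1\ge KA .
\end{equation}
Then $\phi(t)=(e^{-K\sqrt t}-e^{-K})_+$ is a potential and satisfies the hypothesis of Lemma~\ref{lem:slice}.
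\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
By \eqref{eq:zero} we may take $A_0=1$. Let $d\ge1$, and take $K$ and $\phi$ from Lemma~\ref{lem:exp} with $A=A_{d-1}$. By Lemma~\ref{lem:slice}, every $d$-profile satisfies
\[
\sum_{j\ge2}\phi(q_j)\le\phi(0)-\phi(q_1)=1-e^{-K\sqrt{q_1}}\le K\sqrt{q_1}.
\]
For $t\in[0,1]$ we have $\phi(t)\ge Ke^{-K}(1-\sqrt t)\ge Ke^{-K}(1-t)/2$. So $A_d=2e^K$ works. One can take $K=O(\log(2A_{d-1}))$, which gives $A_d\le2^{2^{O(d)}}$.
\end{proof}

\subsection{Two-point lemma for $s\ge3$}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $h(t)=e^{-Kt}$. Since $h$ is convex and decreasing and the square root is concave, $\phi$ is a potential. Put $t_j=\lambda y+q_j$. If $m=1$ or $t_2\ge1$, then \eqref{eq:two} is Jensen's inequality. Otherwise $t_1\le t_2<1$, and by \eqref{eq:triangle},
\[
\lambda y<1-q_2\le q_1 .
\]
Write $\lambda y=\theta q_1$ with $\theta\in[0,1)$. We compare the slack in Jensen's inequality with the terms $j\ge2$.

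\paragraph{The slack.}
By convexity of $h$, the right side of \eqref{eq:two} is at least $h(p)-e^{-K}$, where
\[
p=\lambda\sqrt y+\frac1s\sqrt{sq_1}=\sqrt{q_1}\,\bigl(\sqrt{\lambda\theta}+\sqrt{1/s}\bigr).
\]
Also $\sqrt{t_1}=\sqrt{q_1}\sqrt{1+\theta}$. Since $\lambda\ge2/3$ and $\theta/s\le1/3$,
\[
(1+\theta)-\bigl(\sqrt{\lambda\theta}+\sqrt{1/s}\bigr)^2=\bigl(\sqrt\lambda-\sqrt{\theta/s}\bigr)^2\ge\frac{(\sqrt2-1)^2}{3}.
\]
The left side is a difference of squares of two numbers that are at most $\sqrt2$. Hence
\[
\sqrt{t_1}-p\ge\frac{(\sqrt2-1)^2}{6\sqrt2}\sqrt{q_1}\ge\frac{\sqrt{q_1}}{50}.
\]
It follows that
\begin{equation}\label{eq:slack}
\lambda\phi(y)+\frac1s\phi(sq_1)-\phi(t_1)\ge h(\sqrt{t_1})\bigl(e^{K\sqrt{q_1}/50}-1\bigr).
\end{equation}

\paragraph{The other terms.}
If $j\ge2$ and $t_j<1$, then
\[
\phi(t_j)=h(\sqrt{t_j})-h(1)\le Kh(\sqrt{t_j})(1-\sqrt{t_j})\le Kh(\sqrt{t_2})(1-q_j).
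\]
Terms with $t_j\ge1$ vanish. By the hypothesis for degree $d-1$,
\begin{equation}\label{eq:extra}
\sum_{j\ge2}\phi(t_j)\le KA\sqrt{q_1}\;h(\sqrt{t_2}).
\end{equation}
It remains to show that the bound in \eqref{eq:extra} is at most the bound in \eqref{eq:slack}. That is, we need
\[
KA\sqrt{q_1}\;e^{-K(\sqrt{t_2}-\sqrt{t_1})}\le e^{K\sqrt{q_1}/50}-1 .
\]
If $q_1>1/4$, the left side is at most $KA$ and the right side is at least $e^{K/100}-1$, so \eqref{eq:K} applies. If $q_1\le1/4$, then $t_2-t_1=q_2-q_1\ge1-2q_1\ge1/2$, and so $\sqrt{t_2}-\sqrt{t_1}\ge1/4$. By \eqref{eq:K}, the left side is then at most $K\sqrt{q_1}/50$, which is at most the right side.
\end{proof}

\section{Tolerant testing}\label{sec:test}

From now on $s$ is an integer and the grid is $\Z_s^n$ with the uniform distribution. In this section $d\ge1$ is fixed and $\rho=\rho_d$.

An \emph{identification} in $\Z_s^r$ is a set $H=\{x:x_j=x_i+c\}$ with $i<j$ and $c\in\Z_s$. There are $s\binom r2$ of them. Dropping $x_j$ turns $H$ into the grid $\Z_s^{r-1}$, and the junta-sums on $H$ are exactly the restrictions of those on $\Z_s^r$. The same holds for an intersection of identifications whose pairs $\{i,j\}$ form a forest.

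\paragraph{The distance estimator:}
The parameter $k$ is fixed below. Step 1 is the process of~\cite{ASS}, with cyclic shifts in place of general permutations.

\begin{mdframed}
{\bf Test {\sc Estimate}$(f)$: gets query access to $f:\Z_s^n\to\cG$}
\begin{enumerate}
\item Set $f_n=f$. For $r=n,n-1,\dots,k+1$, choose a uniformly random identification $H$ in $\Z_s^r$ and set $f_{r-1}=f_r|_H$. Let $f_*$ be the last function obtained; if $n\le k$, then $f_*=f$.
\item Query $f_*$ at independent uniform points, as many as Lemma~\ref{lem:sample} requires.
\item Let $\widehat\delta$ be the least fraction of these samples on which $f_*$ disagrees with a member of $\J_d$. Output $\min\{1,s^d\widehat\delta\}$.
\end{enumerate}
\end{mdframed}

Each query to $f_*$ is one query to $f$, and all queries can be chosen in advance. The analysis uses three lemmas.

\begin{lemma}[{\bf Drift lemma}]\label{lem:drift}
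Let $g:\Z_s^r\to\cG$ and $P\in\J_d$. For a uniformly random identification $H$, the variable $\rho(g|_H,P|_H)$ has mean $\rho(g,P)$ and variance at most $s^{2d}/\binom r2$.
\end{lemma}

\begin{lemma}[{\bf Gluing lemma}]\label{lem:glue}
Let $\eta>0$, $0<\tau\le1-2\eta$ and $g:\Z_s^r\to\cG$. Call an identification $H$ \emph{bad} if some junta-sum $R\in\J_d$ on $H$ has $\rho(g|_H,R)\le\tau$ but is not the restriction of any $P\in\J_d$ with $\rho(g,P)\le\tau+\eta$. The number of bad identifications is at most a quantity $B=O_{s,d}(\eta^{-O(d)})$ that depends only on $s$, $d$ and $\eta$.
\end{lemma}

\begin{lemma}[{\bf Sampling lemma}]\label{lem:sample}
If $f_*$ has at most $k$ variables, then $O_{s,d}(k^d\eps^{-2}\log^2(k/\eps))$ samples ensure that the output is within $\eps/2$ of $D(f_*)$ with probability at least $9/10$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Put $\eta=\eps/8$ and $M=\eta^{-(d+1)}$. Take $B$ from Lemma~\ref{lem:glue} and set
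\[
k=\bigl\lceil10M(s^{2d}+B)/\eta^2\bigr\rceil=O_{s,d}(\eps^{-O(d)}).
\]
Lemma~\ref{lem:sample} gives the query bound. It suffices to show that $|D(f_*)-D(f)|\le4\eta$ except with probability $1/16$. We may assume $n>k$. Note that $\sum_{r>k}1/\binom r2=2/k$.

First we show that $D(f_*)$ is not too large. This is clear if $D(f)=1$. Otherwise fix $P$ with $\rho(f,P)=D(f)$, and let $P_r$ be its successive restrictions. By Lemma~\ref{lem:drift}, $\rho(f_r,P_r)$ is a martingale whose final value has variance at most $2s^{2d}/k$. Chebyshev's inequality gives $D(f_*)\le D(f)+4\eta$ except with probability $1/80$.

Next we show that $D(f_*)$ is not too small. Put $\tau=D(f)-2\eta$. We may assume $\tau>0$. Define
\[
\psi(t)=(\tau-t)_+^2,\qquad\Phi(g)=\sum_{P\in\J_d}\psi(\rho(g,P)),
\]
so that $\Phi(f)=0$. Fix $g:\Z_s^r\to\cG$, and let $\mathcal L$ be the set of codewords with $\rho(g,P)\le\tau+\eta$. Theorem~\ref{thm:main} gives $|\mathcal L|\le M$, and also $\Phi(g|_H)\le M$ for every $H$. If $H$ is not bad, then
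\[
\Phi(g|_H)\le\sum_{P\in\mathcal L}\psi\bigl(\rho(g|_H,P|_H)\bigr).
\]
The derivative of $\psi$ is $2$-Lipschitz, so $\E\,\psi(Y)\le\psi(\E Y)+\mathrm{Var}\,Y$ for every bounded random variable $Y$. Lemmas~\ref{lem:drift} and~\ref{lem:glue} now yield
\[
\E_H\,\Phi(g|_H)\le\Phi(g)+\frac{M(s^{2d}+B)}{\binom r2}.
\]
Summing over $r$, we get $\E\,\Phi(f_*)\le2M(s^{2d}+B)/k\le\eta^2/5$. If $D(f_*)<D(f)-4\eta=\tau-2\eta$, then $\Phi(f_*)\ge4\eta^2$. By Markov's inequality this has probability at most $1/20$. The two failure probabilities add up to $1/16$.
\end{proof}

\subsection{Drift lemma}

\begin{claim}\label{clm:bessel}
Let $u_1,\dots,u_T$ be pairwise independent random variables, each uniform on $\Z_s$, and let $E$ be an event. Then
\[
\sum_{t=1}^T\sum_{c\in\Z_s}\bigl(\Pr[E\mid u_t=c]-\Pr[E]\bigr)^2\le s .
\]
\end{claim}

\begin{proof}
The spaces of mean-zero functions of the different $u_t$ are pairwise orthogonal. The projection of the indicator of $E$ to the $t$-th space has squared norm $\frac1s\sum_c(\Pr[E\mid u_t=c]-\Pr[E])^2$. By Bessel's inequality these squared norms sum to at most $1$.
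\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
For each pair $i<j$, the $s$ identifications partition the grid into equal parts, which gives the mean. The differences $x_j-x_i$ are uniform and pairwise independent. Apply Claim~\ref{clm:bessel} to the event $g(x)\ne P(x)$, multiply by $s^{2d}$, and divide by the number $s\binom r2$ of identifications.
\end{proof}

\subsection{Gluing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Put $M=\eta^{-(d+1)}$ and
\[
m=\lfloor Ms^{2d+1}/\eta^2\rfloor+1,\qquad T=m+\lceil5m^6s^{2d+1}/\eta^2\rceil,\qquad B=2sT^2 .
\]
Suppose that more than $B$ identifications are bad. Their pairs $\{i,j\}$ form a graph with more than $2T^2$ edges, which must contain a matching or a star with $T$ edges. Orienting these edges suitably, we obtain bad identifications
\[
H_t=\{x:x_{j_t}=x_{i_t}+c_t\},\qquad t=1,\dots,T,
\]
in which the $j_t$ are distinct and no $j_t$ equals any $i_{t'}$. The variables $u_t=x_{j_t}-x_{i_t}-c_t$ are then independent and uniform. Let $R_t$ witness that $H_t$ is bad, and write $H_I=\bigcap_{t\in I}H_t$. Call $t$ and $t'$ \emph{consistent} if $R_t=R_{t'}$ on $H_t\cap H_{t'}$.

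\paragraph{Finding a consistent family.}
Let $I$ consist of $m$ distinct indices, drawn one after another uniformly at random. Condition on one or two specified draws, call the resulting set $I_0$, and fix any $E\subseteq H_{I_0}$. Reveal the other draws one at a time. At each step there are at least $T-m$ unused indices, and their variables $u_t$ are independent and uniform on the current intersection. By Claim~\ref{clm:bessel} and Cauchy--Schwarz, each step changes the density of $E$ by at most $\sqrt{s/(T-m)}$ in expected absolute value. Hence
\[
\E\,\bigl|\Pr[E\mid H_I]-\Pr[E\mid H_{I_0}]\bigr|\le\beta:=m\sqrt{s/(T-m)} .
\]
We apply this bound, with Markov's inequality, in two ways.
\begin{itemize}
\item For a single draw $t$, take $E=\{R_t\ne g\}$. The probability that $\rho(g|_{H_I},R_t|_{H_I})>\tau+\eta$ is at most $s^d\beta/\eta$.
\item For two draws $t,t'$, take $E=\{R_t\ne R_{t'}\}$. If they are inconsistent, then $E$ has density at least $s^{-d}$ by Claim~\ref{clm:distance}. So the probability that they are inconsistent and yet $R_t=R_{t'}$ on $H_I$ is at most $s^d\beta$.
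\end{itemize}
These events have total probability at most $2m^2s^d\beta/\eta<1$. Fix $I$ for which none occurs. Since $\tau+\eta\le1-\eta$, Theorem~\ref{thm:main} shows that the functions $R_t|_{H_I}$, for $t\in I$, include at most $M$ distinct ones. So there is $I'\subseteq I$ on which they all coincide, with
\[
|I'|\ge m/M>s^{2d+1}/\eta^2 .
\]
By the choice of $I$, the indices in $I'$ are pairwise consistent.

\paragraph{Interpolation.}
We now build $P\in\J_d$ with $P|_{H_t}=R_t$ for all $t\in I'$. This is the interpolation step of~\cite{ASS}, and we include a short proof. Let $\sigma_t$ be the operator that substitutes $x_{i_t}+c_t$ for $x_{j_t}$. These operators are additive and idempotent, they commute, and they map $\J_d$ into itself. Extend $R_t$ to the whole grid so that it does not depend on $x_{j_t}$. Then $\sigma_tR_t=R_t$, and consistency says that $\sigma_{t'}R_t=\sigma_tR_{t'}$.

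Start with $P=0$. For each $t\in I'$ in turn, replace $P$ by $P'=P+R_t-\sigma_tP\in\J_d$. Then $\sigma_tP'=R_t$. For each earlier index $t'$ we have $\sigma_{t'}P=R_{t'}$ by induction, and so
\[
\sigma_{t'}P'=R_{t'}+\sigma_{t'}R_t-\sigma_tR_{t'}=R_{t'}.
\]
The final $P$ is as required.

\paragraph{Conclusion.}
For each $t\in I'$ we have $\rho(g|_{H_t},P|_{H_t})\le\tau$. Suppose that $\rho(g,P)>\tau+\eta$. Then conditioning on $u_t=0$ changes the probability of $g\ne P$ by more than $\eta s^{-d}$, for every $t\in I'$. Claim~\ref{clm:bessel} would give $|I'|\le s^{2d+1}/\eta^2$, which is false. So $\rho(g,P)\le\tau+\eta$. As $R_t$ is the restriction of $P$ for $t\in I'$, this contradicts the choice of $R_t$.
\end{proof}

\subsection{Sampling lemma}

We use the theorem of Vapnik and Chervonenkis~\cite{VC} in the following form. Suppose that a family of subsets of a finite set has VC dimension at most $\ell$, where $\ell\ge1$, and let $0<\gamma\le1/2$. Then $O(\ell\gamma^{-2}\log(\ell/\gamma))$ independent uniform samples estimate the densities of all its members to within $\gamma$, with probability at least $9/10$.

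\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We apply this theorem, with $\gamma=\eps s^{-d}/2$, to the sets $\{x:P(x)=f_*(x)\}$ for $P\in\J_d$. It suffices to bound their VC dimension by $O_{s,d}(k^d\log k)$.

Let $v(x)\in\{0,1\}^N$ record which of the possible assignments to at most $d$ variables are satisfied by $x$. Here $N\le(sk+1)^d$. Each $P\in\J_d$ is the composition of $v$ with a homomorphism $\Z^N\to\cG$. Suppose that $x^{(1)},\dots,x^{(\ell)}$ are shattered. For each $i$, one codeword agrees with $f_*$ on all these points, and another agrees on all except $x^{(i)}$. Their difference vanishes on all the points except $x^{(i)}$. So $v(x^{(i)})$ is not an integer combination of the other vectors.

The lattices generated by $v(x^{(1)}),\dots,v(x^{(i)})$ therefore increase strictly with $i$. Each has covolume at least $1$ in its own span, because its Gram determinant is a positive integer. At most $N$ steps raise the rank, and each of them multiplies the covolume by at most $\sqrt N$. Every other step divides it by at least $2$. Hence $\ell\le N+\frac12N\log_2N$.
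\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We give one example for each item. Fix a non-zero $a\in\cG$.
\begin{enumerate}
\item Let $m=\min\{|\cG|,\lfloor1/(2\eps)\rfloor\}$, and assume $m\ge1$. For large $n$, choose a function $g(x_{d+1},\dots,x_n)$ that takes each of $m$ distinct values with probability at least $1/(2m)$. Let $f=g$ where $x_1=\dots=x_d=0$, and $f=0$ elsewhere. For each of the $m$ values $c$, the $d$-junta $P_c=c\cdot\mathbf 1[x_1=\dots=x_d=0]$ satisfies $\rho_d(f,P_c)=\Pr[g\ne c]\le1-\eps$.

\item Let $n=d+1$ and $f=a\cdot x_1\cdots x_{d+1}$. The indicator of a point $p$ has coefficient $\pm1$ on the monomial $x_1\cdots x_{d+1}$. So changing $f(p)$ by a suitable one of $\pm a$ gives a polynomial of degree at most $d$. This produces $2^{d+1}$ distinct codewords with $\rho_d=1/2$.

\item Take $a$ of order $2$, $n=d+k$ and $f=a\cdot\mathbf 1[x=0]$. For each linear subspace $W\subseteq\mathbb F_2^n$ of codimension $d$, the indicator of $W$ is a product of $d$ affine forms modulo $2$. Hence $a\cdot\mathbf 1_W\in\J_d$, and $\rho_d(f,a\cdot\mathbf 1_W)=1-2^{-k}$. There are at least $2^{dk}$ such subspaces.

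\item For odd $m$, let $f=a\cdot x_1\cdots x_{d-1}\cdot\mathrm{Maj}(z_1,\dots,z_m)$, where the $z_i$ are further variables. Each of the $m$ polynomials $P_i=a\cdot x_1\cdots x_{d-1}z_i$ satisfies
\[
\rho_d(f,P_i)=2\Pr[\mathrm{Maj}(z)\ne z_i]=1-2^{1-m}\binom{m-1}{(m-1)/2}=1-\Omega(m^{-1/2}).
\]
Take the largest odd $m$ for which this is at most $1-\eps$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
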